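\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\mathfrak s}
\newcommand{\PP}{\mathcal P}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\wto}{\rightharpoonup}

\title{The geometric triangle for the ordinary Seiberg--Witten equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper studies the effect of Dehn surgery on the solutions of the three-dimensional Seiberg--Witten equations. Let $K$ be a knot in an oriented integral homology sphere $Y$, with exterior $V$. Let $Y_1$ and $Y_0$ be the results of $+1$ and $0$ surgery, and let $\s_k$ be the $\mathrm{Spin}^c$ structure on $Y_0$ with $c_1=2k$. By the \emph{ordinary} equations we mean those determined by a metric and a closed 2-form. We write $\M$ for their moduli space and $\M^*$ for its irreducible part.

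Carey, Marcolli and Wang \cite{CMW} constructed, for suitable metrics and 2-forms, a bijection
\begin{equation}\label{old}
\M_{Y,\mu}\cong \M_{Y_1}\sqcup\bigsqcup_k\M_{Y_0}(\s_k).
\end{equation}
The spaces on the right are ordinary moduli spaces, but the one on the left is not. Its equations contain a \emph{surgery perturbation} $\mu$, a non-linear function of the holonomy along $K$ adapted from Floer's work \cite{BD}. This term is non-local and is not small. Thus \eqref{old} gives no correspondence between ordinary monopoles on the three manifolds.

The extension to other surgeries in \cite{MW} also uses $\mu$. Later work compares Floer invariants rather than solutions. The exact triangle was proved modulo 2 in \cite{KMOS}, for $\mathrm{Pin}(2)$-monopole homology in \cite{Lin}, and over the integers in \cite{QY}. A version in the setting of Floer spectra, due to Sasahira and Stoffregen, is described in \cite{DSS}.

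Our main result removes the surgery perturbation.

\begin{The}\label{main}
For every $K\subset Y$ and $\delta>0$ there are metrics and closed 2-forms on $Y$, $Y_1$, $Y_0$ for which the ordinary equations have finitely many solutions, all non-degenerate, together with a bijection
\begin{equation}\label{new}
\M_{Y}\cong \M_{Y_1}\sqcup\bigsqcup_k\M_{Y_0}(\s_k)
\end{equation}
with the following properties.

(a) There is an open set $E$ of volume less than $\delta$ such that on $V\setminus E$ the three metrics agree, the 2-forms agree, and the curvatures of corresponding monopoles differ pointwise by less than $\delta$. Here we measure with a metric on $V$ that is independent of $\delta$.

(b) The reducible on $Y$ corresponds to the reducible on $Y_1$. Relative gradings are preserved on $\M^*_{Y_1}$, and are preserved modulo $2k$ on $\M_{Y_0}(\s_k)$.
\end{The}

We deduce this from \eqref{old} and the following theorem, whose proof is independent of \cite{CMW} and occupies most of the paper. Surgery perturbations are defined in Section 2.2.

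\begin{The}\label{sim}
Let $g$ be a metric and $\varpi$ a closed 2-form on $Y$. Let $\mu$ be any surgery perturbation along $K$ for which $\M_{Y,\mu}(g,\varpi)$ is finite and non-degenerate. For every $\delta>0$ there are an open set $E$ of $g$-volume less than $\delta$ and a pair $(\hat g,\hat\varpi)$, equal to $(g,\varpi)$ outside $E$, such that $\M_Y(\hat g,\hat\varpi)$ is non-degenerate and
\[ \M_Y(\hat g,\hat\varpi)\cong\M_{Y,\mu}(g,\varpi). \]
The bijection preserves relative gradings. In suitable gauges, corresponding spinors differ by less than $\delta$ outside $E$. If $\varpi=0$ and $\mu$ is even, one can take $\hat\varpi=0$.
\end{The}

One would like to remove the 2-forms from Theorem \ref{main} as well. In general this is impossible, already for the trefoil. Let $\Delta_K$ be the symmetrized Alexander polynomial.

\begin{The}\label{sharp}
Suppose that $\frac12\Delta_K''(1)$ is odd. Suppose that all the moduli spaces in \eqref{new} are finite and non-degenerate, and that the 2-forms on $Y_0$ have small cohomology class, as in \cite{CMW}. If the 2-forms on $Y$ and $Y_1$ both vanish, then no bijection \eqref{new} exists, whatever the metrics.
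\end{The}

We do not decide whether the 2-forms on $Y$ and $Y_1$ can be dropped when $\frac12\Delta_K''(1)$ is even, nor whether there is a version counting only irreducible solutions of unperturbed equations on all three manifolds. We make no claim about flow lines.

In section 2 we replace $\mu$ by a perturbation built from sines of holonomies. In section 3 we realize that perturbation geometrically. We attach many small 1-handles to $Y$ and cancel each by surgery along a very thin curve, which we call a wire. The manifold is unchanged, but a spinor that crosses a handle acquires the holonomy of the wire as a phase. The main difficulty is to exclude extra monopoles, since the scalar curvature is very negative along the wires. In section 4 we construct the bijection of Theorem \ref{sim}. Section 5 proves Theorems \ref{main} and \ref{sharp}, and section 6 treats gradings.

Several ingredients have precedents in linear problems. The metric near a wire, and the spectral gap we use there, follow the codimension two surgery of Ammann, Dahl and Humbert \cite{ADH}. For the Laplacian, many small handles are known to produce new terms in the limit \cite{BK,No,AP}. Handles hidden by a degenerate geometry appear for Maxwell's equations in \cite{GKLU}. Lemma \ref{abs} is a form of collectively compact approximation \cite{An}.

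\section{Seiberg--Witten equations with non-local terms}

\subsection{The ordinary equations}

Fix a metric and a $\mathrm{Spin}^c$ connection $A$, and let $2i\varpi$ be the curvature of its determinant. Every exact 2-form occurs as $\varpi$. We call $A$ flat where $\varpi=0$. For a real 1-form $b$, let $b\,\cdot$ be $i$ times Clifford multiplication. It is Hermitian, with square $|b|^2$. The Dirac operator of $A+ia$ is $D_a=D+a\,\cdot$, and $D(\chi\psi)=\chi D\psi-i\,d\chi\cdot\psi$. The \emph{current} of a spinor is the 2-form defined by $b\wedge J(\psi)=\la b\cdot\psi,\psi\ra\,dvol$. It satisfies
\begin{equation}\label{div}
|J(\psi)|=|\psi|^2,\qquad dJ(\psi)=2\,\mathrm{Re}\la iD_a\psi,\psi\ra\,dvol .
\end{equation}
We choose the sign of Clifford multiplication so that
\begin{equation}\label{W}
D_a^2=\nabla_a^*\nabla_a+\tfrac14\scal+*(\varpi+da)\cdot .
\end{equation}
After a constant rescaling of $\psi$, the ordinary equations are
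\begin{equation}\label{SW}
D_a\psi=0,\qquad da=J(\psi).
\end{equation}
They are conformally invariant: multiplying the metric by $\Omega^2$ divides $|\psi|$ by $\Omega$. By \eqref{W}, solutions satisfy
\begin{equation}\label{max}
\tfrac12\Delta|\psi|^2\le\bigl(|\varpi|-\tfrac14\scal-|\psi|^2\bigr)|\psi|^2 .
\end{equation}
If $da=J(\psi)$ and $D_{a+b}\psi=0$ on the support of a cutoff function $\zeta$, then \eqref{W} applied to $\zeta^2\psi$ gives
\begin{equation}\label{int}
\int\zeta^4|\psi|^4\le C\int|d\zeta|^4+C\int\zeta^4\bigl(|b|^4+\scal^2+|\varpi|^2\bigr).
\end{equation}
In particular \eqref{SW} with $\varpi=0$ forces $\psi=0$ on $\R^3$. The same holds on the Schwarzschild manifold $Z=\R^3\#\R^3$, which is conformal to the round cylinder $S^2\times\R$.

We also use unique continuation: a spinor with $|D\psi|\le C|\psi|$ that vanishes on an open set vanishes identically (see \cite{BMW}).

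\subsection{Functions of the current}

For an oriented surface $S$, let $[S]$ be the distributional 1-form with $\int[S]\wedge J=\int_SJ$. Use the Seifert framing to write a neighbourhood of $K$ as $\Pi\times S^1$, where $\Pi=[0,1]^2$. For $q=(q_1,q_2)\in\Pi$, the curve $\{q\}\times S^1$ bounds a surface $S_q$. We take $S_q$ in the slice at height $q_1$ of a thickened Seifert surface, so that each $[S_q]$ is a multiple of $dq_1$.

A \emph{surgery perturbation} is given by a smooth function $f(q,u)$, supported in $q$ in a compact subset of the interior of $\Pi$, with $\partial_uf$ bounded and $f(q,0)=0$. It is \emph{even} if $f$ is even in $u$. It replaces the second equation in \eqref{SW} by
\begin{equation}\label{pert}
da=J(\psi)+d\int_\Pi\partial_uf\Bigl(q,\int_{\partial S_q}a\Bigr)[S_q]\,dq .
\end{equation}
The perturbation of \cite[\S5]{CMW} has this form.

Let $P=d^*\Delta^{-1}$ on 2-forms. Let $F$ be a function on continuous 2-forms with $dF_J(\dot J)=\int G(J)\wedge\dot J$, where $G$ is a smooth map to bounded 1-forms. An \emph{$F$-monopole} is a solution of
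\begin{equation}\label{F}
D_{a(\psi)}\psi=0,\qquad a(\psi)=PJ(\psi)+G(J(\psi)).
\end{equation}
These are the critical points of
\begin{equation}\label{C}
\int\la D\psi,\psi\ra+\tfrac12\int PJ\wedge J+F(J),\qquad J=J(\psi).
\end{equation}
Let $L_\psi$ be the linearization of $\psi\mapsto D_{a(\psi)}\psi$. We call $F$ \emph{regular} if there are finitely many $F$-monopoles up to constant phase, $L_0$ is invertible, and $\ker L_\psi=\R i\psi$ at each non-zero one.

The current of an $F$-monopole is closed, by \eqref{div}. Multiples of $dq_1$ integrate to zero along $\partial S_q$. Hence $\M_{Y,\mu}$ is the set of $F$-monopoles modulo phase for
\begin{equation}\label{F0}
F(J)=\int_\Pi f\Bigl(q,\int_{S_q}J\Bigr)dq ,
\end{equation}
and the hypothesis of Theorem \ref{sim} says that this $F$ is regular.

\subsection{Approximation}

\begin{Lem}\label{abs}
Let $X_n$, $X$ be Banach spaces, with a linear notion of convergence $x_n\wto x$ for bounded sequences $x_n\in X_n$ and their subsequences. Assume that $\|x\|\le C\liminf\|x_n\|$ and that every bounded sequence has a convergent subsequence. Let $\Phi_n:X_n\to X_n$ and $\Phi:X\to X$ be $C^2$ maps. Assume that the $\Phi_n$ have compact differentials and are uniformly bounded in $C^2$ on bounded sets. Assume also that

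(i) $x_n\wto x$ implies $\Phi_nx_n\wto\Phi x$;

(ii) $x_n\wto x$ and $x_n'\wto x$ imply $\|\Phi_nx_n-\Phi_nx_n'\|\to0$.

\noindent Let $x$ be a fixed point of $\Phi$ that is the limit of some sequence, with $1-d\Phi_x$ injective. Then for large $n$ there are fixed points $x_n\wto x$ of $\Phi_n$ at which $1-d\Phi_n$ is invertible. Any sequence of fixed points converging to $x$ eventually coincides with $x_n$.
\end{Lem}

\begin{proof}
Let $x_n\wto x$ and $\xi_n\wto\xi$. Taking difference quotients and using the $C^2$ bound, we find that $d\Phi_n(x_n)\xi_n\wto d\Phi_x\xi$. If $\xi=0$, the left side tends to zero in norm.

It follows that $1-d\Phi_n(x_n)$ is uniformly bounded below. Otherwise we could take $\|\xi_n\|=1$ with $\|\xi_n-d\Phi_n\xi_n\|\to0$. The limit $\xi$ would vanish by injectivity, and then $\|\xi_n\|\to0$. These operators have index zero, so they are uniformly invertible.

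Now $x'_n=\Phi_nx_n\wto x$, and $\|\Phi_nx'_n-x'_n\|\to0$ by (ii). The inverse function theorem gives a unique fixed point in a ball of fixed radius about $x'_n$, at distance $o(1)$ from $x_n'$. By (ii), any fixed points converging to $x$ eventually lie in this ball.
\end{proof}

\begin{Pro}\label{stab}
Let $F$ be regular. Suppose that the gradients $G_n$ of functions $F_n$ are uniformly bounded in $C^2$ on bounded sets, and that $G_n(J)\to G(J)$ weakly for each $J$. Suppose also that the $F_n$-monopoles are uniformly bounded in $C^0$. Then for large $n$ the function $F_n$ is regular, and its monopoles are in bijection with the $F$-monopoles and converge to them uniformly.
\end{Pro}

\begin{proof}
Take $X_n=X=C^{0,1/2}$, with uniform convergence of bounded sequences, and let $\Phi(\psi)=(D_{a(\psi)}+i)^{-1}i\psi$. Define $\Phi_n$ likewise. These maps are uniformly bounded into $L^p_1$ for all $p<\infty$, and the hypotheses of Lemma \ref{abs} follow. The lemma applies directly at $\psi=0$.

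Given a monopole $\psi_*\ne0$, put $\ph(\phi)=\mathrm{Im}\int\la\phi,\psi_*\ra$ and multiply $\Phi$ and $\Phi_n$ by $1+\ph(\psi)$. A non-zero fixed point then satisfies $D_a\psi=i\,\ph(\psi)\psi$. Since $D_a$ is self-adjoint, it is a monopole with $\ph(\psi)=0$. The same argument shows that the fixed vectors of the differential are the elements of $\ker L_\psi\cap\ker\ph$. So the lemma applies at $\psi_*$, and it gives non-degeneracy as well.

Finally, any sequence of $F_n$-monopoles has a subsequence converging to an $F$-monopole. After adjusting phases, it is one of the sequences just found.
\end{proof}

We now introduce the perturbations that will be realized by metrics. Let $U,U'\subset Y$ be open sets with disjoint closures. Take finitely many constants $\gamma_k$ and non-zero smooth 1-forms $\eta_k$ with compact support in $U$. Take also finitely many disjoint solid cylinders $D^2\times[0,1]\subset U'$, each assigned to one index $k$. Let $\Delta_{k,s}$ be the union of the oriented discs $D^2\times\{s\}$ assigned to $k$. Put
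\begin{equation}\label{model}
F(J)=\sum_k\int_0^1\sin\theta_k(s)\,ds\int\eta_k\wedge J,\qquad \theta_k(s)=\gamma_k+\int_{\Delta_{k,s}}J .
\end{equation}
The gradient is
\begin{equation}\label{modelG}
G=\sum_k\int_0^1\bigl(\sin\theta_k(s)\,\eta_k+w_k(s)[\Delta_{k,s}]\bigr)ds,\qquad w_k(s)=\cos\theta_k(s)\int\eta_k\wedge J .
\end{equation}

\begin{Pro}\label{red}
If \eqref{F0} is regular, there is a regular function \eqref{model} whose monopoles are in bijection with those of \eqref{F0} and uniformly as close to them as we wish. If $f$ is even, we can take all $\gamma_k=0$.
\end{Pro}

\begin{proof}
We apply Proposition \ref{stab} three times.

\emph{Separating supports.} Write $f=hu$. Then $h$, $h'=\partial_uh$ and $uh'$ are bounded. Divide $\Pi$ into $m^2$ squares with centres $q^k$. Let $\eta_k$ and $\eta_k'$ be smooth averages of $[S_q]$ over the left and right thirds of the $k$th square, with densities $O(m^2)$. Left and right refer to $q_1$. The $\eta_k$ and the $\eta_k'$ are then supported in sets $U$ and $U'$ as above. Put $u_k=\int\eta_k\wedge J$, $u_k'=\int\eta'_k\wedge J$ and
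\[ F_m=m^{-2}\sum_k h(q^k,u_k')\,u_k,\qquad G_m=m^{-2}\sum_k(h\,\eta_k+h'u_k\,\eta_k'). \]
The $G_m$ satisfy the required bounds and converge weakly to $G$. For closed $J$, Stokes' theorem gives $|u_k-u_k'|\le C\|J\|_\infty/m$. Hence $\|dG_m\|_\infty\le C+C\|\psi\|_\infty^2/m$ at a monopole. Now \eqref{max}, with $\varpi+dG_m$ in place of $\varpi$, bounds $\psi$ uniformly for large $m$. Fix such an $m$.

\emph{Trigonometric polynomials.} Approximate each $h(q^k,\cdot)$ in $C^\infty_{loc}$ by trigonometric polynomials of long period that are uniformly bounded in $C^1$. Take them odd if $f$ is even. On $U$ the gradient is bounded independently of $J$. So \eqref{int} bounds $\psi$ in $L^4$ on the supports of the $\eta_k$, which bounds the $u_k$. The gradient is therefore bounded on all of $Y$. Then \eqref{int} and elliptic regularity give a uniform $C^0$ bound. After renaming, we have reached
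\[ F=\sum_k\sin\Bigl(\gamma_k+\int\eta_k'\wedge J\Bigr)\int\eta_k\wedge J,\qquad \eta_k'=\varphi_k\,dq_1 . \]

\emph{Discs.} Fill the supports of the $\varphi_k$, up to small volume, with disjoint coordinate cubes of side $\sigma$ in which $q_1$ is vertical. Split each term of $F$ into $M=\lfloor c/\sigma\rfloor$ equal copies. For each copy, place in each cube a vertical cylinder of height $\sigma/2$ and cross-section $|\varphi_k|\sigma^3$, with $\varphi_k$ evaluated at the centre. Orient its discs according to the sign of $\varphi_k$. For small $c$ the cylinders can be chosen disjoint.

As $\sigma\to0$, the surfaces $\Delta_{k,s}$ have bounded area, and $[\Delta_{k,s}]\to\eta_k'$ weakly, uniformly in $s$ and in the copy. The sum of the densities $M^{-1}\int|[\Delta_{k,s}]|\,ds$ over all copies stays bounded. This gives the hypotheses on the gradients. The $C^0$ bound follows as in the previous step.
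\end{proof}

\section{Monopoles on a 3-manifold with many necks}

Fix a regular function \eqref{model}. Choose $U_0\Subset U$ containing the supports of the $\eta_k$, and a ball $O$ with closure disjoint from $\bar U\cup\bar U'$. A parameter $\rho$ will run through a sequence tending to zero. We usually omit it from the notation and pass to subsequences freely. Put
\[ l=\rho^{5/6},\qquad T=\log(l/\rho). \]
The symbol $\PP$ denotes any bound $C\rho^{-C}$ that does not depend on the radius $\ep$ chosen below.

\subsection{The metric}

\emph{Handles.} Choose index sets $I_k$ of size comparable to $\rho^{-2}$. For $j\in I_k$ choose a point $x_j\in U_0$, a unit covector $e_j$ at $x_j$, and a label $s_j\in(0,1)$. We require that all the points be at least $c\rho^{2/3}$ apart, that the labels in each $I_k$ be equally spaced, and that
\begin{equation}\label{equi}
8\pi\rho^2\sum_{j\in I_k}e_j\,\delta_{(x_j,s_j)}\longrightarrow\eta_k\,dvol\,ds\quad\text{weakly}.
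\end{equation}
To arrange this, divide $U_0$ into slowly shrinking cells, put the appropriate number of lattice points in each, and spread their labels evenly.

Modify $g$ and $A$ in $B(x_j,20l)$ so that they are flat on $B_j=B(x_j,10l)$. Take two points of $B_j$ at distance $4l$ from $x_j$, on opposite sides. We call them \emph{mouths}. Let $y_\pm$ be parallel Euclidean coordinates centred at them. Remove the balls $|y_\pm|\le\rho/2$ and glue by
\begin{equation}\label{glue}
y_-=\rho^2\frac{R_jy_+}{|y_+|^2},\qquad \psi_-=e^{i\gamma_k}\rho^{-2}|y_+|\;e_j\cdot y_+\cdot\psi_+ ,
\end{equation}
where $R_j$ is the reflection in $e_j^\perp$. The first map is conformal and preserves orientation. The second is its lift to spinors, times a constant phase.

We obtain $Y'=Y\#(\#_jS^1\times S^2)$. Give it a metric $g'$ in the glued conformal class, unchanged for $|y_\pm|\ge2\rho$ and of fixed shape at scale $\rho$. Rescaled by $1/\rho$, each neck converges to $Z$, up to a bounded conformal factor. Away from the spheres $|y_\pm|=\rho$ we regard $Y'$ as a subset of $Y$.

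Let $\hat g=\Omega^2g'$ be a conformal metric in which each region $\{|y_\pm|\le l\}$ is the round cylinder $S^2\times[-T,T]$ scaled by $l$. We take $\Omega\ge1$, with $\Omega=1$ outside the regions $|y_\pm|\le2l$, and with $\Omega$ and its derivatives bounded by $\PP$.

\emph{Wires.} In the part of $Y'$ over $B_j$, take an annulus of width comparable to $\rho$ and length $O(l)$ that runs once through the handle from $-$ to $+$. Call one boundary circle $c_j$. We ask that the other cross the cylinder along a generator, and that the annulus leave it there in a constant direction. Join this second circle, outside the cylinder, by bands to all the discs of $\Delta_{k,s_j}$. This gives an oriented annulus $\mathcal S_j$ with
\[ \partial\mathcal S_j=c_j-C_j . \]
The curve $C_j$ is the $j$th \emph{wire}.

The $\mathcal S_j$ are to be disjoint and to avoid $O$ and the other balls $B_i$. To place the bands, start with broken geodesics with boundedly many edges that lead from $x_j$ to the rims of the discs, avoiding $O$ and the interiors of the solid cylinders. Move the interior vertices one at a time. The positions that bring an edge within a high power of $\rho$ of a non-adjacent edge, or of another point $x_i$, have small measure, and we avoid them. Then push the arcs radially out of the balls $B_i$, $i\ne j$, and round the corners. The lengths, curvatures and inverse separations of the arcs are now bounded by $\PP$. The width of the bands is a much higher power of $\rho$.

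\emph{Caps.} Let $R_0$ be a still higher power of $\rho$. Modify $\hat g$ and $A$ within distance $2R_0$ of $C_j$ so that, within distance $R_0$, the connection $A$ is flat and
\[ \hat g=dt^2+t^2d\vartheta^2+dz^2,\qquad \mathcal S_j=\{\vartheta=0\}. \]
In the cylinder we do this invariantly under translations and under rotations about the wire. We keep the relation $\hat g=\Omega^2g'$. These changes have size $\PP R_0$ and derivative $\PP$, on a set of volume $\PP R_0^2$. So they tend to zero in $L^6_1$, even after rescaling by $1/\rho$. The same is true, without rescaling, of the earlier changes near the $x_j$.

Finally let $\ep$ be a power of $\rho$ so high that $\PP\ep^{1/100}\to0$ for each of the finitely many bounds $\PP$ below. Note that $\log(1/\ep)=O(T)$. Replace $t^2d\vartheta^2$ by $r(t)^2d\vartheta^2$, where $r(t)=\ep\,r_0(t/\ep)$. Here $r_0$ is a fixed non-decreasing function, equal to $1$ for $t\le0$ and to $t$ for $t\ge2$. Continue the metric to $t=-1$. Close the flat $(t,z)$-cylinder there with a convex disc of revolution whose geometry is bounded by $\PP$, letting $t$ continue as arc length.

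The solid torus $\{t\le2\ep\}=S^1_\vartheta\times D^2$ is the $j$th \emph{cap}, and $t_-=\max(-t,0)$ is the \emph{depth}. Let $Y_\rho$ be the resulting manifold and $Y^\circ$ the complement of the caps. The surgery on $C_j$ cancels the $j$th handle. So $Y_\rho$ is diffeomorphic to $Y$ by a map that is the identity outside
\[ E=\bigcup_j\Bigl(B(x_j,20l)\cup\{\mathrm{dist}(\cdot,C_j)<2R_0\}\Bigr). \]
The volume of $E$ tends to zero.

On a cap, let $A$ be the product of the antiperiodic spin connection on $S^1_\vartheta$ and a connection on the disc with $\varpi=c\,k_D\,dA$. Here $k_D$ is the Gauss curvature, of integral $2\pi$, and $c\in[-\frac12,\frac12]$ is chosen to match the holonomy along $z$. Thus
\begin{equation}\label{pos}
\tfrac14\scal\ge|\varpi|\quad\text{on }\{t\le0\}.
\end{equation}
If the original $A$ is the spin connection and all $\gamma_k=0$, the holonomy along $z$ is $\pm1$. A full twist in one band changes its sign, so we can arrange that $c=0$. In that case $\varpi=0$ on all of $Y_\rho$.

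Extend $\Omega$ over the caps as $\Omega_0(1+t_-/\ep)$, where $\Omega_0\ge1$ is an extension with Lipschitz norm at most $\PP$. \emph{Unless marked otherwise, norms on $Y_\rho$ are taken in the conformal metric $\Omega^{-2}\hat g$.} This metric equals $g'$ on $Y^\circ$.

\subsection{Choice of gauge}

We use three forms for each $j$.
\begin{itemize}
\item Let $\tau_j$ be the differential of a function rising from $0$ to $1$ across the neck $|y_\pm|\le2\rho$, from $-$ to $+$. It is a closed form on $Y'$ with $|\tau_j|\le C/\rho$. On $Y_\rho$ we set it to zero in the caps.
\item Let $\kappa_j$ be a closed 2-form dual to $c_j$, supported within a small multiple of $\rho$ of it, with $|\kappa_j|\le C\rho^{-2}$.
\item The annulus $\mathcal S_j$ and the disc $\{\vartheta=0\}$ of the cap form a disc bounded by $c_j$. Smooth its dual 1-form at $\hat g$-scale $\ep$, and at scale $\rho$ along $c_j$. This gives $\omega_j$ with $d\omega_j=\kappa_j$ and $|\omega_j|_{\hat g}\le C/\ep$.
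\end{itemize}

For a spinor or 1-form $\xi$, using distances in $Y$, put
\[ I_\lambda(\xi;p)=\int_{B(p,\lambda)\cap Y^\circ}\frac{|\xi|}{\mathrm{dist}(p,\cdot)^2},\qquad I_\lambda(\xi)=\sup_pI_\lambda(\xi;p), \]
\[ N(\xi)=\sup\frac{\ep|\xi|}{\Omega},\qquad \|\xi\|_*=I_\infty(\xi)+N(\xi). \]
Then $\|b\cdot\psi\|_*\le\|b\|_*\|\psi\|_\infty$. On $Y^\circ$, let $\mathbf d$ be the distance to the nearest mouth and $\mathbf r$ the $\hat g$-distance to the nearest wire.

The $x_j$ are $c\rho^{2/3}$-separated. So if $|\xi|\le1/\rho$ and $\xi$ is supported where $\mathbf d\le3\rho$, then
\begin{equation}\label{Im}
I_\lambda(\xi;p)\le C(\rho/\mathbf d(p))^2+C\lambda .
\end{equation}
In particular $\|\sum|\tau_j|\|_*\le C$.

Next let $v_j$ be real numbers and $m=\max|v_j|$. Let $m_0$ be the maximum over those $j$ for which $B_j$ meets $B(p,\lambda)$. Then
\begin{equation}\label{Iw}
I_\lambda\Bigl(\sum v_j\omega_j;p\Bigr)\le Cm\log(1/\ep)+Cm_0\,l\lambda/\rho+Cm\lambda/\rho^2 ,
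\end{equation}
and the last term is absent if the ball misses $U'$. Indeed, the nearest sheets contribute a logarithm, and the other bands are negligible because they are so thin. The other small annuli have area $O(\rho l)$ and number density $O(\rho^{-2})$, which gives the second term. The discs in each solid cylinder have spacing comparable to $\rho^2$, which gives the third.

\begin{Lem}\label{gauge}
To each continuous closed 2-form $J$ on $Y_\rho$ one can assign, linearly, a closed 2-form $J_0$ on $Y$ and a primitive of $J$,
\[ P_\rho J=b+\sum\theta_j\tau_j+\sum v_j\omega_j+c . \]
For $\|J\|_\infty\le1$ they have the following properties.

(a) $J_0$ is bounded and equals $J$ off a set of volume $o(1)$, and $|v_j|\le C\rho^2$.

(b) On $Y^\circ$ the form $b$ is bounded, it equals $PJ_0$ where $\mathbf d\ge3\rho$, and $|c|\le C\rho$. Also $N(b)+N(c)=o(1)$.

(c) $\theta_j=\int_{\partial\Delta_{k,s_j}}PJ_0+o(1)$, uniformly in $j\in I_k$.

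\noindent In particular $\|P_\rho J\|_*\le C\|J\|_\infty$.
\end{Lem}

\begin{proof}
On $\{t\le4\ep\}$, integrate $J$ along the $t$-lines from the core circle. The metric of the level tori increases with $t$. So the resulting primitive $\alpha$ satisfies $|\alpha|_{\hat g}\le\int\Omega^{-2}dt$, which is at most $C\ep\,\Omega_0^{-2}$ with $\Omega_0$ evaluated at $t=2\ep$. Cut $\alpha$ off between $t=3\ep$ and $t=4\ep$ to get $c'$. Then $J'=J-dc'$ is bounded and vanishes for $t\le3\ep$. We regard it as a closed form on $Y'$.

Put $v_j=\int\tau_j\wedge J'$. Then $|v_j|\le C\rho^2$, and $J''=J'-\sum v_j\kappa_j$ is bounded and has no flux through any neck. On $\{|y_\pm|\le4\rho\}\cong S^2\times[0,1]$ it therefore has a primitive of size $O(\rho)$. We can make this primitive vanish for $t\le3\ep$, by integrating first along the interval and then, near the wire, radially from the wire. Cut it off between $3\rho$ and $4\rho$ to get $c''$. Put $c=c'+c''$ and $J_0=J''-dc''$. This form vanishes where $\mathbf d\le3\rho$, so it is a closed form on $Y$.

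Near each mouth $PJ_0$ is exact. Subtracting the differential of a cut-off primitive gives a bounded form $b$ that vanishes where $\mathbf d\le2\rho$. We regard $b$ as a form on $Y'$, with $db=J_0$. Put $\theta_j=-\int_{C_j}b$. Then $b+\theta_j\tau_j=d\nu_j$ on the tube $t\le3\ep$. Extend $\nu_j$ over the cap independently of $t$ down to depth $1/2$, cut it off below that depth, and set $b=d\nu_j$ on the cap. There $|b|_{\hat g}\le\PP$. This proves (a) and (b).

By Stokes' theorem, $\theta_j=\int_{\mathcal S_j}J_0-\int_{c_j}b$. The length of $c_j$ and the area of $\mathcal S_j\setminus\Delta_{k,s_j}$ tend to zero, which gives (c). The last assertion follows from \eqref{Im} and \eqref{Iw}.
\end{proof}

\subsection{The linear theory}

\begin{Lem}\label{gap}
Give $\R^2\times S^1$ the metric $dt^2+dz^2+r_0(t)^2d\vartheta^2$, where $r_0$ is the function above or the constant $1$. Take the spin structure antiperiodic in $\vartheta$. Then a harmonic spinor with $r_0|\psi|$ bounded vanishes.
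\end{Lem}

\begin{proof}
Divide the metric by $r_0^2$. It becomes the product of the unit circle with a surface conformal to the plane, and $\psi$ becomes bounded. On this product $D^2\ge\frac14$. So for a cutoff function $\zeta(t,z)$,
\[ \tfrac14\int\zeta^2|\psi|^2\le\int|d\zeta|^2|\psi|^2\le C\int_{\R^2}|d\zeta|^2 . \]
The last integral is conformally invariant and tends to zero for logarithmic cutoffs.
\end{proof}

Let $\theta_j$ be uniformly bounded real numbers. Put $D^\theta=D+\sum\theta_j\tau_j\,\cdot$ and $\Theta_j=\gamma_k+\theta_j$ for $j\in I_k$. Given $\lambda=\lambda(\rho)\le1$, we call a sequence $\xi$ \emph{diffuse at scale $\lambda$} if
\[ \lim_{\sigma\to0}\ \limsup_{\rho\to0}I_{\sigma\lambda}(\xi)=0\quad\text{and}\quad N(\xi)\to0 . \]

\begin{Pro}\label{lin}
Let $\|\psi_\rho\|_\infty\le C$, and let $\xi=D^\theta\psi_\rho$ be diffuse at scale $\lambda$.

(a) If $\sup_p\lambda^{-3}\int_{B(p,\lambda)\cap Y^\circ}|\psi_\rho|\to0$, then $\|\psi_\rho\|_\infty\to0$.

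(b) If $\lambda=1$, then along a subsequence there is a continuous spinor $\psi$ on $Y$ with
\begin{equation}\label{conv}
|\psi_\rho-\psi|\le C(\rho/\mathbf d)^2+C\ep/\mathbf r+o(1)\quad\text{on }Y^\circ .
\end{equation}
Moreover, as distributions on $Y$,
\begin{equation}\label{source}
D\psi=\lim\Bigl(\xi|_{Y^\circ}-8\pi\rho^2\sum_j\sin\Theta_j\;e_j\cdot\psi(x_j)\,\delta_{x_j}\Bigr),
\end{equation}
and, uniformly in $j$,
\begin{equation}\label{flux}
\int_{Y^\circ}\tau_j\wedge J(\psi_\rho)=8\pi\rho^2\bigl(\cos\Theta_j\,\la e_j\cdot\psi,\psi\ra(x_j)+o(1)\bigr).
\end{equation}
\end{Pro}

\begin{proof}
\emph{Step 1: a mean value inequality.} Suppose that the leading coefficients of a Dirac operator are bounded in $L^6_1$ and the others in $L^6$. Then, on a small ball $B=B(p,\sigma)$,
\begin{equation}\label{mv}
|\phi(p)|\le\frac C{\sigma^3}\int_B|\phi|+C\int_B\frac{|D\phi|}{\mathrm{dist}(p,\cdot)^2}+C\sigma^{1/2}\sup|\phi| .
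\end{equation}
To see this, freeze the coefficients at $p$ and pair with a cut-off fundamental solution. Write the first order error in divergence form and use $L^6_1\subset C^{0,1/2}$. The inequality applies uniformly to our operators on $Y$. After rescaling by $1/\rho$, it also applies in charts of radius $\rho/10$ on $Y'$.

\emph{Step 2: away from the necks and wires.} Let $\chi$ be a product of cutoffs. One rises from $0$ to $1$ on $2\rho\le\mathbf d\le3\rho$, and the other on $2\ep\le\mathbf r\le3\ep$. Then $\chi\psi_\rho$ is a spinor on $Y$, and
\[ D(\chi\psi_\rho)=\chi\xi-i\,d\chi\cdot\psi_\rho . \]
The part of $d\chi$ at the mouths obeys \eqref{Im}. The part at the wires has $L^1$ norm at most $\PP\ep$, and it contributes at most $C\ep/\mathbf r(p)+o(1)$ to $I_\infty(d\chi;p)$. In case (a), apply \eqref{mv} with radius $\sigma\lambda$, and let first $\rho\to0$ and then $\sigma\to0$. This gives \eqref{conv} with $\psi=0$.

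In case (b), $D(\chi\psi_\rho)$ is bounded in $L^1$, so a subsequence of $\chi\psi_\rho$ converges in $L^1$ to some $\psi$. The measure $D\psi$ satisfies $I_\sigma(D\psi)\to0$ as $\sigma\to0$, since the contribution of the mouths has bounded density in the limit. Its Green potential is thus a uniform limit of continuous truncations, and $\psi$ is continuous. Applying \eqref{mv} to $\chi\psi_\rho-\psi(p)$ in a local frame gives \eqref{conv}.

\emph{Step 3: the necks.} Suppose that $\lambda/\rho\to\infty$. Choose any sequence of handles and rescale by $1/\rho$. The terms coming from $\xi$ and from the wire cutoff tend to zero in $L^1_{loc}$. So $\psi_\rho$ subconverges in every $L^p_{loc}$, $p<\infty$, to a bounded solution $\Psi$ of $D^\theta\Psi=0$ on $Z$. By \eqref{conv}, $\Psi$ tends to $u=\lim\psi(x_j)$ at both ends.

Remove $\theta_j\tau_j$ by a gauge transformation. This replaces $\gamma_k$ by $\Theta=\lim\Theta_j$ in \eqref{glue}. In the $+$ chart, $\Psi$ is harmonic on $\R^3\setminus0$, bounded at infinity and $O(|y|^{-2})$ at the origin. With $Q=e^{i\Theta}e\,\cdot$, where $e=\lim e_j$, it follows that
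\[ \Psi_+=u+\frac{y_+\cdot u'}{|y_+|^3},\qquad \Psi_-=Qu'-\frac{y_-\cdot Qu}{|y_-|^3}. \]
Hence $u'=Q^{-1}u$. The integrals of $-i\,d\chi\cdot\Psi$ at the two mouths add up to
\[ 4\pi i(Q-Q^{-1})u=-8\pi\sin\Theta\;e\cdot u . \]
The flux of $J(\Psi)$ towards the $+$ end is
\[ 8\pi\,\mathrm{Re}\la u',u\ra=8\pi\cos\Theta\,\la e\cdot u,u\ra . \]
The sequence of handles was arbitrary, so \eqref{source} and \eqref{flux} follow. This proves (b).

\emph{Step 4: the wires.} In case (a) with $\lambda/\rho\to\infty$, we have $u=0$ and so $\Psi=0$. Steps 2 and 3 then show that the hypothesis of (a) holds at scale $\rho/10$. If $\lambda/\rho$ is bounded, we may decrease $\lambda$ by a bounded factor. In either case we may assume that $\lambda\le\rho/10$. At this scale $\sum\theta_j\tau_j$ is diffuse. Repeating Step 2 in charts of $Y'$, with only the wire cutoff, gives
\[ |\psi_\rho|\le C\ep/\mathbf r+o(1)\quad\text{on }Y^\circ . \]

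Suppose that $|\psi_\rho(p_\rho)|\ge c>0$. Then $p_\rho$ lies in a cap or has $\mathbf r=O(\ep)$. Rescale $\hat g$ by $1/\ep$ at $p_\rho$ and normalize the spinor by $\Omega(p_\rho)$. Since $N(\xi)\to0$, the spinors converge locally uniformly to a non-zero harmonic spinor. If the depth of $p_\rho$ is $O(\ep)$, the limit lives on the first model of Lemma \ref{gap} and is bounded by $C/r_0$. Otherwise it lives on the second model and is bounded. Both contradict that lemma.
\end{proof}

\subsection{Uniform bounds}

The estimate \eqref{max} degenerates along the wires. The following inequality replaces it.

\begin{Lem}\label{weight}
Let $\Sigma$ be a surface and $0<W\le1$ a function such that $W^{-2}g_\Sigma$ has non-negative curvature. Let $(a,\psi)$ solve \eqref{SW}, with $\varpi=0$, on the product of $\Sigma$ with an interval or a circle with coordinate $z$. For compactly supported $\zeta$,
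\[ \int|\nabla_z(\zeta^2\psi)|^2+\int\zeta^4\bigl(|\iota_{\partial_z}J|^2+W|\psi|^4\bigr)\le C\int W^{-1}|d\zeta|^4 . \]
\end{Lem}

\begin{proof}
Put $\phi=\zeta^2\psi$ and let $D_\Sigma$ be the Dirac operator of the slices. Comparing \eqref{W} with its two-dimensional version gives
\[ \|\nabla_z\phi\|^2+\|D_\Sigma\phi\|^2+\int\zeta^4|\iota_{\partial_z}J|^2=\|D_a\phi\|^2=4\int\zeta^2|d\zeta|^2|\psi|^2 . \]
On each slice, apply the two-dimensional formula in the metric $W^{-2}g_\Sigma$. By conformal covariance it gives
\[ \int W|D_\Sigma\phi|^2\ge\int W\zeta^4\,\bigl|J|_\Sigma\bigr|^2 . \]
Since $|J|=|\psi|^2$, the left side in the lemma is at most $C\int\zeta^2|d\zeta|^2|\psi|^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{Lem}\label{hol}
Let $(a,\psi)$ be solutions of \eqref{SW} on $Y_\rho$, and let $v_j$ be the numbers attached to $J(\psi)$ by Lemma \ref{gauge}. Then $|v_j|\le CT^{-3/2}$ and $\ep\|\psi\|_\infty\to0$. Moreover $|\psi|\le1$ at depth at least $\sqrt\ep/4$.
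\end{Lem}

\begin{proof}
In this proof norms are taken in $\hat g$ until the last paragraph. Let $m(t,z)$ be the period of $a$ around the $\vartheta$-circle of the $j$th wire. At the core of the cap it equals $\pm v_j$.

First consider the neck, rescaled by $1/l$. It contains $\Sigma\times[-T,T]$, where $\Sigma$ is a sphere with a thin cylinder of length $1/l\ge T$ attached. Take $W$ to be the radius of the circles of revolution on the half of $\Sigma$ containing the thin cylinder, and $W=1$ on the other hemisphere. Then $W^{-2}g_\Sigma$ is a flat cylinder closed by a hemisphere.

Choose $\zeta$ supported in $\{|z|\le T,\ t\ge-T\}$, equal to $1$ on $\{|z|\le T/2,\ t\ge0\}$, with $|d\zeta|\le C/T$. Then $\int W^{-1}|d\zeta|^4\le CT^{-2}$. Lemma \ref{weight} and the Cauchy--Schwarz inequality give
\[ \frac1T\int_{|z|\le T/2,\ t\ge0}|\psi|^2\le T^{-1}(CT^{-2})^{1/2}(CT)^{1/2}=CT^{-3/2}. \]
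By Stokes' theorem, $|m(0,z)|\le CT^{-3/2}$ for some $z$.

Next apply Lemma \ref{weight} along the whole wire, with $\Sigma=\{-1\le t\le R_0\}$ and $W=r$. Take $\zeta=\zeta(t)$ equal to $1$ on $\mathcal N=\{|t|\le\sqrt\ep\}$, with $|d\zeta|\le C/R_0$. The right side of the inequality is at most $\PP$. Since $\int_{\mathcal N}W^{-1}\le\PP\ep^{1/2}$, we get $\int_{\mathcal N}|\psi|^2\le\PP\ep^{1/4}$. Together with the bound on $\nabla_z\psi$, this gives
\begin{equation}\label{slice}
\sup_z\int_{\mathcal N\cap\{z\}}|\psi|^2\le\PP\ep^{1/8}.
\end{equation}
So on $\mathcal N$ the function $m$ varies by at most $\PP\ep^{1/8}$ in $t$. The bound on $\iota_{\partial_z}J$ gives
\[ \ep^{-1/2}\int_{-\sqrt\ep}^0\int|\partial_zm|\,dz\,dt\le\ep^{-1/2}\,\PP\,(\ep^{3/2})^{1/2}=\PP\ep^{1/4}. \]
Therefore $|m|\le CT^{-3/2}$ on all of $\mathcal N$.

By \eqref{max}, $|\psi|\le C/\ep$ everywhere, and elliptic estimates give $|\nabla_a\psi|\le C/\ep^2$. Hence \eqref{slice} implies $\ep|\psi|\le\PP\ep^{1/32}$ for $|t|\le\sqrt\ep/2$. On $Y^\circ$ the scalar curvature and $\varpi$ are bounded by $\PP$, and in the caps we have \eqref{pos}. So \eqref{max} extends this bound to all of $Y_\rho$.

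Let $M(\tau)$ be the supremum of $|\psi|$ at depth at least $\tau$. By \eqref{pos} it is attained at depth $\tau$. We claim that there is a constant $R$ such that, for small $\rho$,
\[ M(\tau+R\ep)\le\tfrac12M(\tau)\qquad(0\le\tau\le\sqrt\ep/2). \]
If not, let $R\to\infty$ slowly, divide by $M(\tau)$, and rescale by $1/\ep$ at a maximum point at depth $\tau+R\ep$. The rescaled curvature tends to zero, and so does $m$. In a suitable gauge the limit is a non-zero bounded harmonic spinor on $S^1\times\R^2$, contrary to Lemma \ref{gap}.

Thus $\psi$ decays exponentially in $t_-/\ep$ down to depth $\sqrt\ep/2$, and beyond depth $\sqrt\ep/4$ it is smaller than any power of $\ep$. The value of $m$ at the core differs negligibly from its values on $\mathcal N$, which bounds $v_j$. Multiplying by $\Omega$ gives the other two assertions.
\end{proof}

\begin{Pro}\label{bound}
The solutions of \eqref{SW} on $Y_\rho$ satisfy $\|\psi\|_\infty\le C$, with $C$ independent of $\rho$.
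\end{Pro}

\begin{proof}
We bound $\delta|\psi|$ for two weights $\delta$ in turn. The first is the distance in $Y'$ to $Y\setminus U$, extended independently of $t$ into the caps down to depth $\sqrt\ep$. This bound controls $\psi$ near all the handles, so it gives $|v_j|\le C\rho^2$. The second weight is $\delta=1$.

Suppose that the maximum of $\delta|\psi|$ tends to infinity and is attained at $p$. Put $\Lambda=|\psi(p)|$ and $\lambda=1/\Lambda$. Then $\lambda\to0$ and $\delta(p)/\lambda\to\infty$. By Lemma \ref{hol}, $\lambda/\ep\to\infty$ and $p$ has depth at most $\sqrt\ep/4$. Let $p'$ be $p$ itself or, if $p$ is in a cap, the point above it with $t=2\ep$. We have $|\psi|\le2\Lambda$ within distance $\delta(p)/2$ of $p'$, and in the parts of the caps beneath.

For fixed $R$, let $B_R$ be the ball of radius $R\lambda$ about $p'$ in $Y'$. The constructions of $c'$, $v_j$, $c''$ and $J_0$ in Lemma \ref{gauge} are local. They use $J$ within distance $O(l)$ near the balls $B_j$, where $\delta\ge c$, and within distance $O(\ep)$ elsewhere, together with the parts of the caps beneath. So their estimates hold near $B_R$ with a factor $C\Lambda^2$.

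We claim that on $B_R$, and beneath it down to depth $\sqrt\ep$, there is a gauge in which
\begin{equation}\label{loc}
a=b+\sum\theta_j\tau_j+\sum v_j\omega_j+c,\qquad|\theta_j|\le\pi ,
\end{equation}
with $|b|\le C_R\Lambda$ and $|c|=o(\Lambda)$ on $Y^\circ$, and with $N(b)+N(c)\to0$.

Suppose first that $\lambda/\rho$ is bounded. Take $c=c'$ and $\theta_j=0$. Then $a-c-\sum v_j\omega_j$ is a primitive of $J''=O(\Lambda^2)$. The rescaled balls converge to regions of $\R^3$ or $Z$. So this primitive can be made $O(\Lambda)$ on a slightly larger simply connected region.

Suppose instead that $\lambda/\rho\to\infty$. Take $c=c'+c''$, which is $O(\rho\Lambda^2)$. The set $B_R$ lies in one ball of $Y$, or in two disjoint balls of $Y$, of radius $O(R\lambda)$. On these choose a primitive $b=O(\Lambda)$ of $J_0$, and modify it near the mouths as in Lemma \ref{gauge}. What remains of $a$ is closed. Its periods around the handles, reduced modulo $2\pi$, are the $\theta_j$.

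In both cases we extend the gauge transformation into the caps independently of $t$. This proves the claim.

By Lemma \ref{hol}, $\max|v_j|\log(1/\ep)=O(T^{-1/2})$. For the handles near $B_R$ we also have $|v_j|\le C\min(1,\rho^2\Lambda^2)$. So the first two terms of \eqref{Iw}, at radius $R\lambda$, tend to zero. The third is absent for the first weight, and is $O(\lambda)$ for the second. Thus $\sum v_j\omega_j$ is negligible at scale $\lambda$.

Now rescale by $\Lambda$. Cut off $\psi/\Lambda$ at the wires, and also at the mouths if $\lambda/\rho\to\infty$. The rescaled $L^1$ norms of the cutoff terms tend to zero; for the mouths they are $O(\rho^2/\lambda^2+\lambda)$. So the spinors subconverge in every $L^p$, $p<\infty$, and the forms $b/\Lambda$ subconverge weakly. Moreover $(db-J(\psi))/\Lambda^2$ is bounded and tends to zero in measure. The limit therefore solves \eqref{SW} with $\varpi=0$ on a region of $\R^3$, of two copies of $\R^3$, or of $Z$. Letting $R\to\infty$ in \eqref{int}, we conclude that
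\[ \lambda^{-3}\int_{B_R\cap Y^\circ}|\psi|/\Lambda\to0\quad\text{for every }R . \]

Finally let $\zeta$ be a cutoff function supported in $B_1$, with $\zeta(p')=1$ and $|d\zeta|\le C\Lambda$. Extend it into the caps independently of $t$, and cut it off between depths $\sqrt\ep/2$ and $\sqrt\ep$. By \eqref{loc}, $D^\theta(\zeta\psi/\Lambda)$ is diffuse at scale $\lambda$. Proposition \ref{lin}(a) shows that $\zeta\psi/\Lambda\to0$ uniformly. But its norm at $p$ is $1$.
\end{proof}

\section{Gluing of monopoles}

\subsection{Convergence}

Let $X_\rho$ be the space of pairs $(J,\phi)$, where $J$ is a continuous closed 2-form on $Y_\rho$ and $\phi$ is a continuous spinor on $\bar O$. Let $X$ be the space of triples $x=(J_0,w,\phi)$. Here $J_0$ is a bounded closed 2-form on $Y$, $w=(w_k)$ consists of bounded functions on $[0,1]$, and $\phi$ is a bounded spinor on $O$. All norms are supremum norms.

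We say that a bounded sequence $(J,\phi)\in X_\rho$ converges to $x$ if the forms $J_0$ of Lemma \ref{gauge} and the spinors $\phi$ converge weakly to the corresponding components of $x$, and
\[ \sum_{j\in I_k}v_j\,\delta_{s_j}\longrightarrow w_k\,ds\quad\text{weakly}. \]
By Lemma \ref{gauge}(a), this notion is of the kind required in Lemma \ref{abs}. For $x\in X$ put
\[ \theta_k(s)=\gamma_k+\int_{\partial\Delta_{k,s}}PJ_0,\qquad a(x)=PJ_0+\sum_k\int_0^1\bigl(\sin\theta_k(s)\,\eta_k+w_k(s)[\Delta_{k,s}]\bigr)ds . \]
Along a convergent sequence $PJ_0$ converges uniformly. So Lemma \ref{gauge}(c) gives
\begin{equation}\label{phase}
\max_{j\in I_k}|\Theta_j-\theta_k(s_j)|\to0 .
\end{equation}

\begin{Lem}\label{limit}
Let $(J,\phi)\wto x$, and let $\psi_\rho$ be uniformly bounded with $D_{P_\rho J}\psi_\rho=\xi_\rho+\xi'_\rho$. Suppose that $\xi_\rho$ is uniformly bounded and converges weakly to $\xi$, and that $\|\xi_\rho'\|_*\to0$. Then a subsequence converges, in the sense of \eqref{conv}, to a solution of $D_{a(x)}\psi=\xi$, and \eqref{flux} holds. If $\psi=0$, then $\|\psi_\rho\|_\infty\to0$.
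\end{Lem}

\begin{proof}
By Lemma \ref{gauge} and \eqref{Iw}, the form $P_\rho J-\sum\theta_j\tau_j$ is diffuse at scale $1$. So Proposition \ref{lin} applies, and it remains to evaluate \eqref{source}.

By \eqref{equi} and \eqref{phase}, the sum over the handles converges to $\sum_k\int\sin\theta_k\,ds\;\eta_k\cdot\psi$. The term $b\cdot\psi_\rho$ converges to $PJ_0\cdot\psi$. All but $o(1)$ of the mass of $\sum|v_j\omega_j|$ lies along the discs and in the region $\mathbf r\ge\sqrt\ep$. There $\psi_\rho\to\psi$ uniformly. Hence $\sum v_j\omega_j\cdot\psi_\rho$ converges to $\sum_k\int w_k[\Delta_{k,s}]\,ds\cdot\psi$.
\end{proof}

Fix a non-zero smooth function $\beta\ge0$ with compact support in $O$. For any bounded real 1-form $a$, the operator $D_a+i\beta$ is invertible. Indeed, an element of its kernel vanishes where $\beta>0$, hence everywhere, and the index is zero. For $J$ in a bounded set we have the uniform estimate
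\begin{equation}\label{res}
\|\psi\|_\infty\le C\,\|(D_{P_\rho J}+i\beta)\psi\|_* .
\end{equation}
Otherwise Lemma \ref{limit} would apply to a sequence of norm one whose limit lies in the kernel of $D_{a(x)}+i\beta$. That limit is zero, so the norms would tend to zero.

\subsection{Proof of Theorem \ref{sim}}

By Proposition \ref{red} it suffices to treat the function \eqref{model}. We postpone the statement about gradings to Section 6.

For $(J,\phi)\in X_\rho$ put $\psi=(D_{P_\rho J}+i\beta)^{-1}i\beta\phi$. By \eqref{div},
\[ dJ(\psi)=2\beta\,\mathrm{Re}\la\psi-\phi,\psi\ra\,dvol . \]
This form is supported in $O$ and has integral zero. Let $\mathcal B$ be Bogovski\u\i's linear right inverse to $d$ on $O$ \cite{Bo}. It maps $L^p$ 3-forms of integral zero to $L^p_1$ 2-forms vanishing on $\partial O$, for $1<p<\infty$. Define
\[ \Phi_\rho(J,\phi)=\bigl(J(\psi)-\mathcal B\,dJ(\psi),\ \psi|_{\bar O}\bigr). \]
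For $x\in X$ put $\psi=(D_{a(x)}+i\beta)^{-1}i\beta\phi$ and
\[ \Phi(x)=\Bigl(J(\psi)-\mathcal B\,dJ(\psi),\ \ \cos\theta_k(s)\int\eta_k\wedge J(\psi),\ \ \psi|_O\Bigr). \]
At a fixed point we have $\phi=\psi$ on $O$. So $\psi$ solves the Dirac equation and the term with $\mathcal B$ vanishes. The fixed points of $\Phi_\rho$ are therefore the solutions of \eqref{SW} on $Y_\rho$ in the gauge $a=P_\rho J$. By \eqref{modelG}, those of $\Phi$ are the $F$-monopoles.

We check the hypotheses of Lemma \ref{abs}. The $C^2$ bounds follow by differentiating the resolvent and using \eqref{res} and $\|P_\rho\dot J\|_*\le C\|\dot J\|_\infty$. The differentials are compact because $\psi\in L^p_1$.

Condition (i) follows from Lemma \ref{limit}. For the component $w$ we use \eqref{flux}, \eqref{equi} and \eqref{phase}.

For (ii), take two sequences with the same limit, with spinors $\psi_\rho$ and $\psi'_\rho$. Their phases satisfy $\max|\theta_j-\theta_j'|\to0$ by \eqref{phase}, so $\|\sum(\theta_j-\theta_j')\tau_j\|_*\to0$. Thus $D^\theta(\psi_\rho-\psi_\rho')$ is diffuse at scale $1$. The two spinors have the same limit, so $\|\psi_\rho-\psi_\rho'\|_\infty\to0$ by Proposition \ref{lin}(a). The terms with $\mathcal B$ converge in norm by compactness.

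Every fixed point $(J_0,w,\phi)$ of $\Phi$ is the limit of a sequence. Indeed, its components are continuous. Subtract from $J_0$ the differentials of cut-off radial primitives, to make it vanish first where $\mathbf d\le5\rho$ and then where $\mathbf r\le4\ep$. Extend the result by zero to $Y_\rho$ and add $\sum_k\sum_{j\in I_k}|I_k|^{-1}w_k(s_j)\kappa_j$.

Lemma \ref{abs} now applies at $x=0$, because $D_{G(0)}$ is invertible. At an $F$-monopole $\psi_*\ne0$ we put $\ph(\phi)=\mathrm{Im}\int\beta\la\phi,\psi_*\ra$. Then $\ph(i\psi_*)\ne0$ by unique continuation. Multiply the last component of $\Phi_\rho$ and of $\Phi$ by $1+\ph(\phi)$. A non-zero fixed point satisfies $D_a\psi=i\,\ph(\phi)\beta\psi$, which forces $\ph(\phi)=0$. As in Proposition \ref{stab}, the fixed vectors of the differential are the solutions of the linearized equations on which $\ph$ vanishes. So Lemma \ref{abs} applies at $\psi_*$ too.

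Thus each $F$-monopole is the limit of solutions on $Y_\rho$ that are non-degenerate and unique up to gauge. By Proposition \ref{bound} and (i), every sequence of solutions on $Y_\rho$ has a subsequence converging to an $F$-monopole. For small $\rho$ there are therefore no other solutions.

By \eqref{conv} the spinors converge uniformly outside $E$. Transport $\hat g$ and the curvature of $A$ from $Y_\rho$ to $Y$ to obtain $(\hat g,\hat\varpi)$. If $\varpi=0$ and $\mu$ is even, then all $\gamma_k=0$ by Proposition \ref{red}, and we arranged in Section 3.1 that $\hat\varpi=0$. \qed

\section{The geometric triangle and proof of Theorem \ref{main}}

We use the following form of the result of Carey, Marcolli and Wang. It combines Theorem 1.1 of \cite{CMW}, its construction in Sections 4 and 5 of that paper, and the comparison of gradings in its Section 6.

\begin{The}[\cite{CMW}]\label{cmw}
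There are metrics and closed 2-forms on $Y$, $Y_1$, $Y_0$, equal on $V$ to a fixed pair, and a surgery perturbation $\mu$ supported outside $V$, with the following properties. The moduli spaces in \eqref{old} are finite and non-degenerate, and those of $Y_0$ contain no reducibles. There is a bijection \eqref{old} that matches the two reducibles and preserves relative gradings as in Theorem \ref{main}(b). By lengthening the neck and adjusting $\mu$, corresponding monopoles can be made arbitrarily close on $V$ in $C^\infty$, up to gauge.
\end{The}

\noindent{\bf Proof of Theorem \ref{main}.}
Choose data as in Theorem \ref{cmw} so that corresponding curvatures differ by less than $\delta/2$ on $V$. Keep the data on $Y_1$ and $Y_0$, and apply Theorem \ref{sim} on $Y$ with a sufficiently small parameter. Composing the two bijections gives \eqref{new}, and (b) follows. On $V\setminus E$, the curvature of both the perturbed and the ordinary monopole on $Y$ is $\varpi+J(\psi)$, up to a constant factor. The two spinors are uniformly close there, which gives (a). \qed

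\medskip
\noindent{\bf Proof of Theorem \ref{sharp}.}
When $\varpi=0$ on a homology sphere, charge conjugation $(a,\psi)\mapsto(-a,\jmath\psi)$ is an involution of the moduli space. It acts freely on irreducibles, because $\jmath\psi$ is pointwise orthogonal to $\psi$. So $\M_Y$ and $\M_{Y_1}$ each consist of one reducible and an even number of irreducibles. A bijection \eqref{new} would force $\sum_k\#\M_{Y_0}(\s_k)$ to be even.

Write $\Delta_K=a_0+\sum_{m>0}a_m(t^m+t^{-m})$. By the theorem of Meng and Taubes \cite{MT}, for a small perturbation the signed count of $\M_{Y_0}(\s_k)$ is $\pm\sum_{m>0}m\,a_{|k|+m}$. Summing over $k$ gives
\[ \sum_k\#\M_{Y_0}(\s_k)\equiv\sum_{m>0}m^2a_m=\tfrac12\Delta_K''(1)\pmod 2 , \]
which is odd. \qed

\section{Relative grading}

It remains to show that the bijections of Propositions \ref{stab} and \ref{red} and of Section 4 preserve gradings.

For a non-degenerate $F$-monopole $\psi\ne0$, let $\mathrm{gr}(\psi)$ be the spectral flow from $L_0$ to the invertible operator $L_\psi+\ph^*\ph$. We take it along any path of real self-adjoint operators that differ from $D$ by bounded operators. It does not depend on the choice of the functional $\ph$ with $\ph(i\psi)\ne0$.

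For $F=0$ and for \eqref{F0}, the differences of $\mathrm{gr}$ are the usual relative gradings, up to the overall sign convention. To see this, work on the slice $d^*a=0$. For fixed $\psi$, the perturbed Chern--Simons--Dirac functional has a single critical point in $a$, and it is non-degenerate. So eliminating $a$ does not change spectral flow. The result is \eqref{C} with $F(dPJ)$ in place of $F(J)$. Interpolating linearly between $dPJ$ and $J$ only moves the solutions by gauge transformations, and it keeps them non-degenerate.

\begin{Lem}\label{sf}
Let $H_t$ and $H^n_t$, $t\in[0,1]$, be continuous paths of real self-adjoint operators of the above kind, with $H_0$ and $H_1$ invertible. Let $\Gamma$ and $\Gamma_n$ be bounded linear maps to $\R^m$, with $\Gamma$ injective on every $\ker H_t$. Suppose that whenever $t_n\to t$ and $(x_n,c_n)\ne0$ solves $H^n_{t_n}x_n=\Gamma_n^*c_n$, a rescaled subsequence satisfies
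\[ (\Gamma_nx_n,c_n)\to(\Gamma x,c) \]
for a non-zero solution of $H_tx=\Gamma^*c$. Then $H^n_t$ and $H_t$ have the same spectral flow for large $n$.
\end{Lem}

\begin{proof}
The limit $(\Gamma x,c)$ is non-zero. So for large $n$ the map $\Gamma_n$ is injective on every $\ker H^n_t$. Then
\[ \mathcal L^n_t=\{(\Gamma_nx,c):H^n_tx=\Gamma_n^*c\} \]
is a continuous path of Lagrangian subspaces of $\R^{2m}$. Its intersection with $\{c=0\}$ is identified with $\ker H^n_t$, and the crossing forms agree up to a fixed sign. Hence the spectral flow is the Maslov index of this path, up to that sign (compare \cite{RS}). The same holds for $H_t$. By hypothesis $\mathcal L^n_t\to\mathcal L_t$ uniformly in $t$, and the endpoints of the limit are transverse to $\{c=0\}$.
\end{proof}

\begin{Pro}
The bijection of Theorem \ref{sim} preserves $\mathrm{gr}$.
\end{Pro}

\begin{proof}
For the three approximations in Proposition \ref{red}, use the paths $L_{t\psi}+t\,\ph^*\ph$. Let $\Gamma_n=\Gamma$ consist of inner products with sufficiently many smooth spinors. Solutions normalized by $\|x_n\|_\infty+|c_n|=1$ are bounded in $L^p_1$, so they subconverge uniformly. The gradients $G_n$ and their differentials converge weakly. So the hypothesis of Lemma \ref{sf} holds.

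Now let $\psi_\rho\to\psi$ be as in Section 4. Put $a_\rho=P_\rho J(\psi_\rho)$, and let $a$ be the form $a(\psi)$ of \eqref{F}. We use two paths in succession.

\emph{First path.} For smooth Hermitian endomorphisms $M_1,\dots,M_m$ of the spinor bundle of $Y$, put $(\Gamma x)_i=\mathrm{Re}\int\la M_i\psi,x\ra$. Define $\Gamma_\rho$ in the same way, using $\psi_\rho$ and $\chi M_i$, where $\chi$ is the cutoff of Proposition \ref{lin}. Let $\dot J$ be the derivative of the current in the direction $x$, and let $P$ be the operator $d^*\Delta^{-1}$ of the manifold in question. For a small $\sigma>0$ put
\begin{align*}
H^\rho_tx&=D_{a_\rho}x+t\,P\dot J\cdot\psi_\rho+\ph^*\ph\,x+(1-t)\sigma\,\Gamma_\rho^*\Gamma_\rho x,\\
H_tx&=D_ax+t\,\dot a_t\cdot\psi+\ph^*\ph\,x+(1-t)\sigma\,\Gamma^*\Gamma x,
\end{align*}
where, with $\dot\theta_k(s)=\int_{\Delta_{k,s}}\dot J$,
\begin{align*}
\dot a_t&=P\dot J+\sum_k\int_0^1\bigl(\cos\theta_k\,\dot\theta_k\,\eta_k+\dot w_k[\Delta_{k,s}]\bigr)ds,\\
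\dot w_k&=\cos\theta_k\int\eta_k\wedge\dot J-t\sin\theta_k\,\dot\theta_k\int\eta_k\wedge J(\psi).
\end{align*}
These operators are self-adjoint. At $t=1$ they are, up to gauge, the operators defining $\mathrm{gr}$. Pairing with $i\psi$, or with $i\psi_\rho$, shows that all solutions of the equations in Lemma \ref{sf} have $\ph(x)=0$.

Suppose that $x$ lies in the kernel of $H_t$ without its last term, and that $\mathrm{Re}\int\la M\psi,x\ra=0$ for every Hermitian $M$. Then $x$ is an imaginary multiple of $\psi$ at each point where $\psi\ne0$. So $\dot J=0$ and $D_ax=0$. Unique continuation gives $x\in\R i\psi$, and hence $x=0$. By compactness in $t$, we can therefore choose the $M_i$ so that $\Gamma$ is injective on all the kernels. Then $H_0$ is invertible for small $\sigma$.

Let $H^\rho_tx_\rho=\Gamma_\rho^*c_\rho$. Then $D_{a_\rho}x_\rho$ is a Hermitian endomorphism applied to $\psi_\rho$, so $\dot J$ is closed by \eqref{div}. Adding an infinitesimal gauge transformation to $x_\rho$, we may replace $P\dot J$ by $P_\rho\dot J$. This does not change $\dot J$ or $\Gamma_\rho x_\rho$, and we can keep $\ph(x_\rho)=0$. The equation becomes
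\[ D_{a_\rho}x_\rho+t\,P_\rho\dot J\cdot\psi_\rho+M_\rho\psi_\rho=0 , \]
where $M_\rho$ is a linear combination of the $\chi M_i$. Normalize so that $\|x_\rho\|_\infty+|c_\rho|=1$. Then $x_\rho$ is the derivative of
\[ (J,\phi,M)\mapsto(D_{P_\rho J}+M+i\beta)^{-1}i\beta\phi \]
in the bounded direction $(t\dot J,\,x_\rho|_{\bar O},\,M_\rho)$.

Everything in Section 4 holds with the additional bounded potential $M$. So these derivatives converge, as in the proof of Lemma \ref{abs}. Differentiating the formulas for $a(x)$ and $\Phi$ shows that the limit solves $H_tx=\Gamma^*c$. If the limit $(x,c)$ were zero, the directions would converge to zero, and we would have $\|x_\rho\|_\infty\to0$. Thus Lemma \ref{sf} applies.

\emph{Second path.} Use $D_{ta_\rho}+t(\ph^*\ph+\sigma\Gamma_\rho^*\Gamma_\rho)$, which runs from the Dirac operator of the reducible to $H_0^\rho$. Let $x_*\in X$ be the fixed point corresponding to $\psi$. The limit path is $D_{a(tx_*)}+t(\ph^*\ph+\sigma\Gamma^*\Gamma)$, which runs from $L_0$ to $H_0$. For the auxiliary map in Lemma \ref{sf}, take inner products with sufficiently many smooth spinors, multiplied by $\chi$ on $Y_\rho$. The hypothesis of that lemma is then given by Lemma \ref{limit}.

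Adding the two spectral flows gives $\mathrm{gr}(\psi_\rho)=\mathrm{gr}(\psi)$ for small $\rho$. This completes the proof of Theorem \ref{sim}.
\end{proof}

\end{document}
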